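\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gap}{\operatorname{gap}}

\title[Log del Pezzo surfaces of arbitrary Picard number]{On log del Pezzo surfaces of arbitrary Picard number in characteristic different from two, three and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify log del Pezzo surfaces of every Picard number, over algebraically closed fields of characteristic different from two, three and five, in terms of the classes of the exceptional curves of the minimal resolution. A set of classes satisfying the obvious numerical conditions comes from a surface if and only if it cannot be contracted to one of five explicit configurations. In particular, the same singularities occur in characteristic zero and in every characteristic higher than five.
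\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Log del Pezzo surfaces are the two-dimensional Fano varieties of the Minimal Model Program. Those of Picard number one have been studied in great detail. Building on the work of Keel and M\textsuperscript{c}Kernan \cite{KM}, Lacini \cite{Lac} classified them in characteristic different from two and three (see \cite{Nag} for a review and amendments). Palka and Pe{\l}ka \cite{PP1,PP2} are refining the classification and extending it to all characteristics. For arbitrary Picard number, there are classifications under restrictions on the singularities: Cartier index one \cite{DV}, two \cite{AN,Nak} or three \cite{FY}, or only points of type $\frac13(1,1)$ \cite{CH}.

Here we remove the assumption on the Picard number without restricting the singularities. The model for our answer is the Gorenstein case. A Gorenstein log del Pezzo surface determines a root subsystem of $E_n$, and over $\mathbb{C}$ every subsystem occurs except $7A_1$, $8A_1$ and $4A_1+D_4$. The following notion takes the place of a root subsystem. Let $\mathbb{Z}^{1,n}$ have orthogonal basis $h,e_1,\dots,e_n$ with $h^2=1$ and $e_i^2=-1$, and put $K=-3h+\sum e_i$.

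\begin{definition}\label{introdef}
Let $n\geqslant 3$. A \emph{log del Pezzo type} is a finite set $\cD\subseteq\mathbb{Z}^{1,n}$ such that:
\begin{enumerate}
\item The Gram matrix of $\cD$ is the intersection matrix of the minimal resolution of a collection of klt singularities, and $K\cdot D=-2-D^2$ for all $D\in\cD$.
\item The orthogonal projection $L=dh-\sum m_ie_i$ of $-K$ to $\cD^\perp$ satisfies
\[
L^2>0,\qquad m_1\geqslant\dots\geqslant m_n>0,\qquad d\geqslant m_1+m_2+m_3.
\]
\end{enumerate}
The \emph{rank} of $\cD$ is $n+1-\#\cD$.
\end{definition}

Let $S$ be a log del Pezzo surface whose minimal resolution has Picard number $n+1\geqslant4$. In a suitable standard basis, the exceptional curves form a log del Pezzo type of rank $\rho(S)$. The problem is to decide which types arise in this way.

Recall that the \emph{exceptional classes} are the translates of $e_n$ by the Weyl group. Let $E$ be one of them, with $E\cdot D\geqslant0$ for all $D\in\cD$. We \emph{contract} $E$ by projecting $\cD$ to the lattice $E^\perp$ and keeping only the projections of square at most $-2$. A \emph{contraction} of $\cD$ is the result of finitely many such steps, possibly none. A type has only finitely many contractions.

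\begin{theorem}[Classification of log del Pezzo surfaces, Theorem \ref{main}]\label{intromain}
Let $k$ be an algebraically closed field of characteristic different from two, three and five. A log del Pezzo type, of any rank, comes from a log del Pezzo surface over $k$ if and only if it has no contraction of rank one whose singularities are one of
\begin{equation}\label{five}
\begin{gathered}
7A_1,\qquad 4A_2+(3),\qquad 3A_2+(2)+2(3),\\
2A_4+(2)+(3)+(5),\qquad A_4+(2)+(3)+2(3,2).
\end{gathered}
\end{equation}
\end{theorem}

Theorem \ref{main} applies more generally to all smooth rational surfaces with big anticanonical divisor, and so to rational del Pezzo surfaces with arbitrary rational singularities. It also shows how these surfaces are built from Hirzebruch surfaces and six special configurations.

Each configuration in \eqref{five} has at least five singular points, whereas a rank one log del Pezzo surface over $k$ has at most four \cite{Bel,Lac}. So this bound is the only obstruction to existence, in any Picard number.

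\begin{corollary}[Converse of the Bogomolov bound]
A log del Pezzo type comes from a surface over $k$ if and only if each of its contractions of rank one has at most four singular points.
\end{corollary}

The lifting theorems of \cite{Lac,ABL} pass from characteristic $p>5$ to characteristic zero. Since our criterion does not mention the field, it also gives the opposite direction.

\begin{corollary}[Corollary \ref{independence}]
A collection of klt singularities occurs on a complex log del Pezzo surface of Picard number $\rho$ if and only if it occurs on one of Picard number $\rho$ over $k$.
\end{corollary}

Theorem \ref{intromain} is an arithmetic criterion and not a table. For given singularities and Picard number it reduces existence to a finite computation (Corollary \ref{finite}). Unlike the rank one theorem of \cite{Lac}, it does not cover characteristic five. The statement is in fact false in each of the characteristics two, three and five, where the configurations \eqref{five} do occur, and we do not determine the types that occur there.

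The proof goes as follows. Using Riemann--Roch on a general anticanonical surface, we show that an abstract type has a polyhedral cone of curves, so that we may play two-ray games before knowing that a surface exists. Call a $(-1)$-curve \emph{simple} if it meets $\cD$ at most once, or twice along two disjoint components. By a deformation argument, a type with a simple curve is realizable as soon as its contraction is. A type without simple curves has rank one. We determine the minimal ones by a single step of the hunt of Keel and M\textsuperscript{c}Kernan.

Several ideas are borrowed. The hunt step, its configurations I--III, and the comparison of two formulas for $K_S^2$ come from \cite{KM} and \cite[Section 4]{Lac}. The genus two candidates in Subsection \ref{genustwo} appear, for actual surfaces, in \cite{Lac,Nag}. The contraction of a simple curve is close to the swaps of \cite{PP1}. Bogomolov--Sommese vanishing removes obstructions as in \cite{HP}. In positive characteristic we take it from \cite{Kaw}, which in turn relies on \cite{Lac}.

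Section \ref{notation} fixes notation and states the results we quote. Section \ref{types} develops the geometry of abstract types. Sections \ref{withsimple} and \ref{withoutsimple} treat types with and without simple curves. We prove the classification in Section \ref{classification} and give applications in Section \ref{applications}.

\section{Notation}\label{notation}

The field $k$ is algebraically closed, of characteristic zero or $p>5$. A \textbf{log del Pezzo surface} is a projective klt surface $S$ with $-K_S$ ample.

\subsection{Singularities}

We identify a singular point with the weighted graph of its minimal resolution. A chain of curves of squares $-b_1,\dots,-b_s$ is written $(b_1,\dots,b_s)$, and $A_j$ is a chain of $j$ twos. The \textbf{index} is the absolute value of the determinant. For a curve $D$ put $b(D)=-D^2$, and call $D$ \textbf{heavy} if $b(D)\geqslant3$. The \textbf{coefficients} $c(D)$ are determined by
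\begin{equation}\label{coeff}
b(D)c(D)=b(D)-2+\sum_{D'\text{ adjacent to }D}c(D').
\end{equation}
They do not decrease when the graph or its weights are enlarged. The coefficient of a point $y$ is the largest coefficient of its curves, and $y$ is klt if this is less than one. If $y$ has $s$ curves, put
\[
\gamma(y)=\sum_D c(D)(b(D)-2),\qquad \gap(y)=s-\gamma(y).
\]

\begin{lemma}[{\cite[Proposition 10.1]{KM}}]\label{table}
The klt points of coefficient $0<c<3/5$ are the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
point & $c$ & $\gamma$\\ \hline
$(3,A_j)$, of index $r=2j+3$ & $\frac12-\frac1{2r}$ & $c$\\
$(4)$ and $(3,A_j,3)$ & $\frac12$ & $1$\\
$(2,3,2)$ & $\frac12$ & $\frac12$\\
forks with center $(2)$ and branches $(2),(2),(A_j,3)$ & $\frac12$ & $\frac12$\\
$(2,3,A_j)$ with $j=2,3,4$ & $\frac6{11},\frac47,\frac{10}{17}$ & $c$\\
$(4,2)$ & $\frac47$ & $\frac87$
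\end{tabular}
\end{center}
These forks are the only non chain points of coefficient less than $2/3$.
\end{lemma}

The points $(3,A_j)$ are called \textbf{almost Du Val}. All gaps in the table are non-negative. If the gap is less than $9$, then the denominator of $\gamma$ is at most $19$.

\begin{lemma}\label{local}
Let $D$ be a curve of a klt point. Every neighbor of $D$ has coefficient at least $c(D)/2$. If $D$ is heavy, then:
\begin{enumerate}
\item $c(D)\geqslant1/3$, and $c(D)<1/2$ only if the point is almost Du Val.
\item If a neighbor $\beta$ has $c(\beta)<1/2$, then the branch at $D$ containing $\beta$ is a chain of $(-2)$-curves starting at $\beta$.
\item If $c(D)<2/3$ and $D$ has $t$ neighbors, then $b(D)+t\leqslant5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{coeff}. It gives $(b(D)-t/2)c(D)\geqslant b(D)-2$, whence (3). For (1) and (2), compare with the graphs of coefficient $1/2$ in Lemma \ref{table}. In these, the heavy curves and the paths joining them to each other or to the center have coefficient $1/2$.
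\end{proof}

\subsection{Picard lattices}

We recall some standard facts, for which see \cite{Nagata,Har}. A \textbf{Picard lattice} $\Lambda$ is the Picard group of $\mathbb{P}^1\times\mathbb{P}^1$ or of the blow up of $\mathbb{P}^2$ at $n\geqslant1$ very general points. It comes with its canonical class $K$, its positive cone, and the classes of its $(-1)$-curves, called \textbf{exceptional}. For $n\geqslant3$ these form the orbit of $e_n$ under the Weyl group, which is generated by the reflections in $e_i-e_j$ and $h-e_1-e_2-e_3$. We write $\rho$ for the rank of $\Lambda$, so that $K^2=10-\rho$, and $p_a(Z)=1+Z\cdot(K+Z)/2$. If $\rho\geqslant3$ and $E$ is exceptional, then $E^\perp$ is a Picard lattice with canonical class $K-E$.

Every smooth rational surface $X\neq\mathbb{P}^2$ deforms to one of the above, and this makes $\Pic(X)$ a Picard lattice, compatibly with families and blow downs. The $(-1)$-curves of $X$ are exceptional, and every exceptional class is effective on $X$.

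We identify $\Lambda$ with $\Pic(Y)$, where $Y$ is a complex surface with a smooth irreducible anticanonical curve and no $(-2)$-curves, for instance the blow up of very general points of a plane cubic. The negative curves of $Y$ are the exceptional classes and possibly the anticanonical curve. So the nef cone $\cN$ of $Y$ consists of the classes $x$ of the closed positive cone which have $K\cdot x\leqslant0$ and are non-negative on the exceptional classes. A blow down of $Y$ is a surface of the same kind.

For $n\geqslant3$, a rational class is positive on all exceptional classes if and only if one of its Weyl translates satisfies the linear inequalities of Definition \ref{introdef} (2).

\begin{lemma}\label{onY}
Let $\rho\geqslant3$, and let $x\in\cN$ satisfy $K\cdot x<0$.
\begin{enumerate}
\item If $x$ is on the boundary of $\cN$, it is orthogonal to an exceptional class.
\item If $x^2>0$, every $R\in\Lambda$ with $R^2=K\cdot R=-1$ and $x\cdot R=0$ is exceptional.
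\end{enumerate}
\end{lemma}

\begin{proof}
If $x^2>0$, the curves of $Y$ orthogonal to $x$ are disjoint $(-1)$-curves. This gives (1) by the Nakai criterion, and (2) because $R$ is effective by Riemann--Roch. If $x^2=0$, decompose $x$ by the cone theorem. Some $(-1)$-curve appears, and it is orthogonal to $x$.
\end{proof}

\subsection{Two quoted theorems}

\begin{theorem}[{\cite{Bel}, \cite[Corollary 1.2]{Lac}, \cite[Chapter 9]{KM}}]\label{bogomolov}
A log del Pezzo surface of Picard number one over $k$ has at most four singular points. Over $\mathbb{C}$, its local fundamental groups $G_y$ satisfy $\sum_y(1-1/|G_y|)\leqslant3$.
\end{theorem}

\begin{theorem}[{Bogomolov--Sommese; \cite[Theorem 1.2]{Kaw} for $p>5$}]\label{BS}
Let $X$ be a smooth projective surface over $k$ and $B$ a simple normal crossings divisor with $\kappa(K_X+B)=-\infty$. Then $H^0(\Omega^1_X(\log B)(-M))=0$ for every big divisor $M$. In particular, if $-K_X$ is big then $H^2(T_X(-\log B))=0$.
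\end{theorem}

\section{Numerical types}\label{types}

\subsection{Types and their curves}

We first enlarge Definition \ref{introdef} to a class which is closed under contractions.

Let $\Lambda$ be a Picard lattice. Let $\cD\subseteq\Lambda$ be a finite set of classes with $D^2\leqslant-2$ and $p_a(D)=0$, any two of which have non-negative product. A \textbf{$(-1)$-curve} is an exceptional class which is non-negative on $\cD$. A \textbf{curve} is a $(-1)$-curve or an element of $\cD$. Distinct curves have non-negative product.

\begin{definition}
The pair $\tau=(\Lambda,\cD)$ is a \emph{type} if:
\begin{enumerate}
\item Some class $\omega$ in the interior of $\cN$ is positive on $\cD$.
\item We can write $-K=L+\Delta$, where $L\in\cN$, $L^2>0$, $\Delta$ is a non-negative rational combination of curves, and $L$ is orthogonal to $\cD$ and to the curves of $\Delta$.
\end{enumerate}
It is \emph{klt} if $\Delta$ can be taken with coefficients less than one. Its \emph{points} are the connected components of $\cD$, and its \emph{rank} is $\rho-\#\cD$. A smooth rational surface $X$ \emph{realizes} $\tau$ if an isomorphism of Picard lattices identifies $\cD$ with the set of integral curves on $X$ of square at most $-2$.
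\end{definition}

Note that $K\cdot L=-L^2<0$. The curves orthogonal to a class of positive square are linearly independent. Indeed, a relation $Z_1=Z_2$ between effective combinations without common curves gives $Z_1^2\geqslant0$. Hence $Z_1=0$ in $\Lambda_{\mathbb{R}}$, and pairing with $\omega$ shows that the relation is trivial. In particular the rank is positive. If the rank is one, then $\Delta$ is supported on $\cD$ and $L$ is positive on all $(-1)$-curves.

A log del Pezzo type is a klt type: $L$ lies in the interior of $\cN$, and we may take for $\omega$ a small perturbation of $L$.

\begin{lemma}\label{genus}
Let $Z$ be a non-empty sum of curves of a type. If $x\cdot(K+Z)<0$ for some $x\in\cN$, then $p_a(Z)\leqslant0$.
\end{lemma}

\begin{proof}
On $Y$ we have $h^0(K+Z)=0$, and $h^2(K+Z)=h^0(-Z)=0$ since $\omega\cdot Z>0$. So $p_a(Z)=\chi(K+Z)\leqslant0$.
\end{proof}

\begin{definition}
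The \emph{contacts} of a $(-1)$-curve $E$ are the elements $D\in\cD$, counted $E\cdot D$ times. We call $E$ \emph{simple} if it has at most one contact, or exactly two contacts which are distinct and orthogonal. Counting only the contacts in a subset $\cD_0$, we get the notion of being simple \emph{with respect to} $\cD_0$.
\end{definition}

If $E$ is not simple, then for suitable distinct contacts $D_i$ one of
\begin{equation}\label{cycles}
E+D_1,\qquad E+D_1+D_2,\qquad 2E+D_1+D_2+D_3
\end{equation}
has positive arithmetic genus. Lemma \ref{genus} therefore gives:

\begin{corollary}\label{simplecrit}
Let $x\in\cN$ be non-negative on $\cD$, with $K\cdot x<0$.
\begin{enumerate}
\item The curves orthogonal to $x$ have pairwise products $0$ or $1$ and form a forest.
\item If $\cD_0\subseteq\cD$ satisfies $x\cdot(K+\sum_{D\in\cD_0}D)<0$, then every $(-1)$-curve orthogonal to $x$ is simple with respect to $\cD_0$.
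\end{enumerate}
\end{corollary}

Next we compare types with surfaces. The geometry involved goes back to \cite{Sak}.

\begin{lemma}\label{real}
Let $X\neq\mathbb{P}^2$ be a smooth rational surface with $-K_X$ big. Its curves of square at most $-2$ form a type, whose curves are exactly the negative curves of $X$. Their sum $B$ has simple normal crossings, and $\kappa(K_X+B)=-\infty$.
\end{lemma}

\begin{proof}
Let $-K_X=L+\Delta$ be the Zariski decomposition. A curve $\Gamma$ with $K_X\cdot\Gamma\geqslant0$ has $L\cdot\Gamma=0$. A curve with $L\cdot\Gamma=0$ has $h^0(K_X+\Gamma)=0$, and so is smooth and rational. Hence all negative curves are smooth and rational. Since $-K_X$ is big and the exceptional classes are effective, the nef cone of $X$ lies in $\cN$. So we have a type.

An exceptional class is effective, hence negative on some negative curve. If it is non-negative on $\cD$, that curve is a $(-1)$-curve, and the two must coincide. The last claims follow from Corollary \ref{simplecrit} (1) and $L\cdot(K_X+B)<0$.
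\end{proof}

Conversely, if the classes of a type are effective on $X$, then $-K_X=L+\Delta$ is big. Suppose that $X$ realizes a log del Pezzo type, or a klt type of rank one. Then $L$ is nef on $X$ and vanishes exactly on $\cD$. So contracting $\cD$ gives a log del Pezzo surface, whose Picard number is the rank.

On the other hand, on the minimal resolution of a log del Pezzo surface no exceptional class is supported on $\cD$, because $K$ is non-negative on $\cD$. Hence $L$ is positive on all exceptional classes, and for $\rho\geqslant4$ we get a log del Pezzo type.

\subsection{The cone of curves}

\begin{lemma}\label{cone}
A type with $\rho\geqslant3$ has finitely many curves. A non-zero real class $x$ which is non-negative on all of them lies in $\cN$ and satisfies $K\cdot x<0$.
\end{lemma}

\begin{proof}
A $(-1)$-curve $E$ which does not appear in $\Delta$ has $0\leqslant L\cdot E\leqslant1$. As $E^2=-1$ and $L^2>0$, there are finitely many of these. If $x\in\cN$ is non-zero and non-negative on all curves, then $-K\cdot x\geqslant L\cdot x>0$.

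Suppose that $x\notin\cN$. The segment from $\omega$ to $x$ leaves $\cN$ at a class $y$ which is positive on all curves. There is at least one curve, so $y\neq0$ and $K\cdot y<0$. By Lemma \ref{onY}, $y\cdot E=0$ for an exceptional class $E$. Then $E$ is not a curve, so $E\cdot D=-\mu<0$ for some $D\in\cD$. On $Y$ we compute
\[
\chi(\mu E-D)=\mu(\mu+1)/2>0.
\]
The class $K+D-\mu E$ is negative on $L$, hence not effective. Therefore $\mu E-D$ is effective on $Y$. But $y\cdot(\mu E-D)=-y\cdot D<0$, a contradiction.
\end{proof}

\begin{corollary}\label{nodefinite}
Let $\rho\geqslant3$ and let $x$ be non-negative on all curves, with $x^2=0$ (we allow $x=0$). Then no connected component of the set of curves orthogonal to $x$ is negative definite.
\end{corollary}

\begin{proof}
Otherwise choose $y$ in the span of this component and positive on its curves. For small $\epsilon>0$ the class $x+\epsilon y$ is non-negative on all curves and has negative square.
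\end{proof}

\subsection{Contractions}

Let $\rho\geqslant3$ and let $E$ be a $(-1)$-curve of a type $\tau$. Write $x'=x+(x\cdot E)E$ for the projection to $E^\perp$. The \textbf{contraction} of $E$ is $\tau'=(E^\perp,\cD')$, where $\cD'$ consists of the classes $D'$ with $D\in\cD$ and $D'^2\leqslant-2$.

\begin{lemma}\label{contraction}
The pair $\tau'$ is a type, and it is klt if $\tau$ is. If $C\neq E$ is a curve with $C\cdot E\leqslant1$ and $C'^2<0$, then $C'$ is a curve of $\tau'$. If $X$ realizes $\tau$, then the blow down of $E$ realizes $\tau'$.
\end{lemma}

\begin{proof}
Let $C$ range over the curves other than $E$. The classes $C'$ have pairwise non-negative products, and $p_a(C')=\binom{C\cdot E}{2}$. The class $\omega'$ is ample on the blow down of $Y$ and positive on every $C'$.

Suppose that $C\cdot E\leqslant1$ and $C'^2=-1$. The class $\omega'+(\omega'\cdot C')C'$ has positive square, is non-negative on all curves, and is orthogonal to $C'$. By Lemmas \ref{cone} and \ref{onY}, $C'$ is exceptional. This proves the second claim.

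Consider the rational combinations $Z$ of the $C'$ such that $0\leqslant Z\leqslant\Delta'$ coefficientwise and $P=L'+Z$ is non-negative on every $C'$. Choose one with the largest sum of coefficients, and put $N=\Delta'-Z$. Then $-K'=P+N$, we have $P\in\cN$ by Lemma \ref{cone}, and $P^2\geqslant L'^2>0$.

By maximality, $P\cdot C'=0$ whenever $C'$ appears in $N$. The same holds for every other $C'\in\cD'$, since for it $K'\cdot C'\geqslant0$ and $N\cdot C'\geqslant0$. Finally, if $P\cdot C'=0$, then $C'^2<0$, and $C\cdot E\leqslant1$ by Corollary \ref{simplecrit} (1). So the elements of $\cD'$ have genus zero, and $N$ is a combination of curves of $\tau'$. This proves the first claim. The last one is clear.
\end{proof}

A contraction obtained in at least one step is called \textbf{proper}.

\subsection{Useful facts}

\begin{lemma}\label{hirzebruch}
A type with $\rho=2$ is realized by a Hirzebruch surface.
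\end{lemma}

\begin{proof}
We may assume that $\cD=\{D\}$. In the even lattice, a class of genus zero has degree one on one of the rulings. In the odd lattice, $D=dh-me_1$ has genus zero only if $m=d-1$ or $m=2-d$. In the second case $D^2<0$ gives $d\leqslant0$, so that $\omega\cdot D<0$. Hence $D$ is always the class of a section, and $\mathbb{F}_{b(D)}$ realizes the type.
\end{proof}

For a type of rank one put $v=L^2$, and let $q(\Gamma)$ be the square of the projection of a class $\Gamma$ to $\cD^\perp$. Thus $q(\Gamma)=\Gamma^2+u^{t}M^{-1}u$, where $-M$ is the Gram matrix of $\cD$ and $u=(\Gamma\cdot D)_{D\in\cD}$. The entries of $M^{-1}$ are non-negative. If $D$ is the only heavy curve of its point, the diagonal entry at $D$ is $c(D)/(b(D)-2)$.

\begin{lemma}\label{volume}
Let $\tau$ be a type of rank one and let $n=\#\cD$.
\begin{enumerate}
\item $v=9-n+\sum_y\gamma(y)=9-\sum_y\gap(y)$.
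\item $(L\cdot\Gamma)^2=v\,q(\Gamma)$ for every class $\Gamma$.
\item $v\det M$ is the square of a rational number.
\item Suppose that the non Du Val points are almost Du Val, of indices $r_1,\dots,r_a$ with $a\leqslant5$, and that $v<1/3$. Then $a=3$, $n=10$ and
\[
v=\frac12\Big(1-\sum_j\frac1{r_j}\Big)\geqslant\frac1{15}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) says that $L^2=K^2+K\cdot\Delta$. Parts (2) and (3) hold because $L$ spans $\cD^\perp$ and $\Lambda$ is unimodular.

In (4) we have $v=9-n+a/2-\sum1/(2r_j)$, where each $1/(2r_j)$ lies in $(0,1/6]$. For $a=0,1,2,4$ this gives $v\geqslant1/3$. For $a=3$ it gives $n=10$ and the formula, whose least positive value is attained at the indices $3,3,5$. For $a=5$ it gives $n=11$, so that $\sum r_j\leqslant27$, and $\sum1/r_j<1$. The only solution is $5,5,5,5,7$, with no further points. Then $v=1/35$ and $v\det M=125$, contradicting (3).
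\end{proof}

\section{Types with a simple curve}\label{withsimple}

\begin{proposition}\label{step}
Let $\tau$ be a type with $\rho\geqslant3$, and let $\tau'$ be the contraction of a simple curve $E$. If $\tau'$ is realizable over $k$, then so is $\tau$.
\end{proposition}

\begin{proof}
Let $X'$ realize $\tau'$. By Lemmas \ref{contraction} and \ref{real}, $D'$ is a negative curve on $X'$ for every $D\in\cD$. If $E$ has two contacts, their images have product one. So we may choose a point of $X'$ lying on the images of all the contacts. Let $X_0$ be its blow up, and identify $\Pic(X_0)$ with $\Lambda$. Every $D\in\cD$ is effective on $X_0$. It may be reducible, and there may be further curves of square at most $-2$. We remove both defects by deforming.

Since $H^2(T_{X_0})=H^2(\mathcal{O}_{X_0})=0$, there is a smooth projective family $(X_t)_{t\in V}$ through $X_0$, over a smooth variety $V$, whose Kodaira--Spencer map is everywhere surjective. After an \'etale base change, the classes of $\Lambda$ are given by line bundles on the family. Shrinking $V$, we may assume that on every fiber $E$ is a $(-1)$-curve and $h^2(D)=0$ for all $D\in\cD$. For a set $\mathcal{A}$ of classes write $\sigma(\mathcal{A})=\sum_{D\in\mathcal{A}}(b(D)-1)$.

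We have $\chi(D)=2-b(D)$. So the locus where $D$ is effective is locally the locus where a map of vector bundles, of ranks $s$ and $s+b(D)-2$, is not injective. Its components have codimension at most $b(D)-1$. Let $Z\ni0$ be a component of the locus where all the classes of $\cD$ are effective. Then
\begin{equation}\label{upper}
\operatorname{codim}Z\leqslant\sigma(\cD),
\end{equation}
and every geometric fiber over $Z$ has big anticanonical divisor.

The geometric generic fiber over $Z$ has finitely many negative curves, each of which is the only member of its linear system. They spread out to families of integral curves over a smooth dense open set $U\subseteq Z$. By Lemma \ref{cone}, the fibers over $U$ have no other negative curves. Fix a general closed point $t\in U$. Let $\cD_t$ be the set of curves of square at most $-2$ on $X_t$, and let $B$ be their sum. By Lemma \ref{real} and Theorem \ref{BS}, $H^2(T_{X_t}(-\log B))=0$. Therefore the composition
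\[
T_tV\longrightarrow H^1(T_{X_t})\longrightarrow\bigoplus_{\Gamma\in\cD_t}H^1(N_{\Gamma/X_t})
\]
is surjective. It vanishes on $T_tU$, because the curves $\Gamma$ deform along $U$. Hence
\begin{equation}\label{lower}
\sigma(\cD_t)\leqslant\operatorname{codim}Z.
\end{equation}

Let $X'_t$ be the blow down of $E$ on $X_t$. For $D\in\cD$ the system $|D'|$ is non-empty along $Z$, and at $0$ it consists of a single integral curve. So it consists of a single integral curve on $X'_t$. The strict transform $\Gamma_D$ of this curve has class $D'-\mu E$, and $\mu\geqslant D\cdot E$ because $D$ is effective on $X_t$. Thus $b(\Gamma_D)\geqslant b(D)$, with equality only if $\Gamma_D$ has class $D$. The curves $\Gamma_D$ are distinct elements of $\cD_t$. Now \eqref{upper} and \eqref{lower} force $\cD_t=\cD$.
\end{proof}

\section{Types without simple curves}\label{withoutsimple}

Let $W$ be a type of rank one all of whose points are Du Val. Its degree $\delta=K_W^2$ is positive, and its classes form a basis of a root subsystem of full rank in $K_W^\perp$. We denote $W$ by this root system; see \cite[Chapter 8]{Dol} for the list. Put $A=-K_W$. We define $W_{\mathrm I}$, $W_{\mathrm{II}}$ and $W_{\mathrm{III}}$ by adding one, two or three orthogonal exceptional classes $f_i$ to the lattice, and the following classes to $\cD$:
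\[
\begin{array}{ll}
W_{\mathrm I}: & A-2f_1;\\
W_{\mathrm{II}}: & A-2f_1-f_2,\quad f_1-f_2;\\
W_{\mathrm{III}}: & A-2f_1-f_2-f_3,\quad f_1-f_2-f_3,\quad f_2-f_3.
\end{array}
\]
Numerically, we are blowing up above a double point of an anticanonical curve.

\begin{definition}
A type is \emph{excluded} if it has rank one and its points are as in \eqref{five}. It is \emph{special} if it is one of
\begin{gather*}
(3A_2)_{\mathrm{II}}=4A_2,\qquad (A_1+2A_3)_{\mathrm{II}},\qquad (2A_4)_{\mathrm I},\qquad (2A_4)_{\mathrm{II}},\\
(A_1+A_2+A_5)_{\mathrm I},\qquad (A_1+A_2+A_5)_{\mathrm{II}}.
\end{gather*}
\end{definition}

\begin{lemma}\label{special}
The special types are realizable over $k$.
\end{lemma}

\begin{proof}
Let $Q\subseteq K_W^\perp$ be the root lattice of $W$. The quotient is cyclic of order $3$, $4$, $5$ or $6$, so there is a character $\psi:K_W^\perp\to k^*$ with kernel $Q$. Choose a standard basis in which the classes of $W$ are positive roots. Blow up $9-\delta$ smooth points of a nodal plane cubic, possibly infinitely near along it, chosen so that restriction to the cubic induces $\psi$. On the resulting weak del Pezzo surface a positive root is effective exactly when it lies in $\ker\psi$. So this surface realizes $W$.

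Now blow up the node, and for $W_{\mathrm{II}}$ blow up once more along one branch. All the classes of $\cD$ are then integral curves. There is no other curve of square at most $-2$, because the type of the surface has positive rank.
\end{proof}

The rest of this section is devoted to the following result.

\begin{proposition}\label{core}
Let $\tau$ be a type with $\rho\geqslant3$ and without simple curves. Suppose that all its proper contractions are realizable over $\mathbb{C}$. Then $\tau$ is special or excluded.
\end{proposition}

We keep these hypotheses from now on. By Theorem \ref{bogomolov}:
\begin{equation}\label{four}
\text{a proper klt contraction of rank one has at most four points.}
\end{equation}

Let $\mathcal{P}$ be the cone of classes which are non-negative on all curves. By Lemma \ref{cone} it is a strictly convex rational polyhedral cone in $\cN$. If $\cD^\perp$ had dimension at least two, an edge of $\mathcal{P}\cap\cD^\perp$ would be orthogonal to a $(-1)$-curve. This curve would be simple by Corollary \ref{simplecrit}. So $\tau$ has rank one.

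\subsection{The Du Val case}

\begin{lemma}\label{duval}
If all the points of $\tau$ are Du Val, then $\tau$ is $7A_1$ or $4A_2$.
\end{lemma}

\begin{proof}
Here $L=-K$. The cycles \eqref{cycles} have anticanonical degrees $1$, $1$ and $2$. By Lemma \ref{genus} we get $K^2\leqslant2$.

\textbf{Case 1:} $K^2=2$. Only the third cycle can have positive genus. So each $(-1)$-curve $E$ has three orthogonal contacts $D_i$, with $E\cdot D_i=1$. By the Hodge index theorem $2E+D_1+D_2+D_3=-K$. Hence no other element of $\cD$ meets the $D_i$, and $E$ meets only $A_1$ points. By Corollary \ref{nodefinite} with $x=0$, every point is met by a $(-1)$-curve. So $\tau=7A_1$.

\textbf{Case 2:} $K^2=1$. If $\theta$ is the highest root of a point, then $-K-\theta$ is a $(-1)$-curve. It is simple unless the point is $A_1$ or $A_2$. The only subsystems of full rank in $E_8$ with such factors are $4A_2$ and $8A_1$. In the latter, contracting $-K-\theta$ gives $7A_1$, contradicting \eqref{four}.
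\end{proof}

\subsection{The hunt step}

Assume from now on that some point is not Du Val. Let $c\geqslant1/3$ be the largest coefficient, and let $C\in\cD$ attain it. If $c<2/3$ we take $C$ heavy. This is possible by \eqref{coeff} for chains, and by Lemma \ref{table} for forks. Let $y_0$ be the point containing $C$, and put $b=b(C)$. When $c<1/2$, the point $y_0$ is almost Du Val of the largest index, and we denote this index by $r$.

The classes of $\mathcal{P}$ orthogonal to $\cD\setminus\{C\}$ form a two-dimensional cone. One edge is spanned by $L$. Let $x$ span the other. It is orthogonal to at least one $(-1)$-curve. For any such curve $\Sigma$ put
\[
\ell=L\cdot\Sigma=1-\Delta\cdot\Sigma>0.
\]
By Corollary \ref{simplecrit}, $\Sigma$ is simple with respect to $\cD\setminus\{C\}$. Hence $C\cdot\Sigma\geqslant1$. In particular $c<1$, so $\tau$ and its contractions are klt.

\begin{lemma}\label{configs}
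The curve $\Sigma$ is in one of the following configurations.
\begin{enumerate}
\item[(I)] $C\cdot\Sigma=2$, $c<1/2$, and any other contact lies in a Du Val point.
\item[(II)] The contacts are $C$ and the adjacent curve of a branch $A_g$ at $C$.
\item[(III)] The contacts are $C$, the heavy curve of another point $(3,A_{g-1})$, and an $A_1$ point.
\item[(IV)] The contacts are $C$, a point $(3)$, and the $(-2)$-curve of a point $(3,2)$, possibly $y_0$. Moreover $2/5\leqslant c<1/2$.
\item[(V)] The contacts are $C$ and the two neighbors of $\Sigma$ in a chain $(2,1,2)$ or $(3,1,2,2)$ not containing $C$.
\end{enumerate}
In II and III we have $g\geqslant1$ and $c<(g+1)/(2g+1)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{local} and $\ell>0$ throughout.

Suppose that $C\cdot\Sigma\geqslant2$. Then $c<1/2$ and $C\cdot\Sigma=2$. Any other contact has coefficient less than $1-2c=1/r$, so it lies in a Du Val point. This is I.

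Suppose that the contacts are $C$ and a neighbor $\beta$. Since $c/2\leqslant c(\beta)\leqslant c$, we have $c<2/3$ and $c(\beta)<1/2$. So $\beta$ starts a branch $A_g$, and $c(\beta)=gc/(g+1)$. This is II.

Otherwise there are exactly three contacts. If the two other than $C$ are $(-2)$-curves, we get V. They are not both heavy. So assume that they are a heavy curve $C_1$ and a $(-2)$-curve $\alpha$. Then $c<2/3$ and $c(C_1)<1/2$. Thus $C_1$ lies in an almost Du Val point other than $y_0$. This point does not contain $\alpha$, by Corollary \ref{simplecrit} (1). If $\alpha$ is isolated we get III, and if it is adjacent to a $(-2)$-curve we get V. In the remaining case $\alpha$ has a heavy neighbor, so $c(\alpha)\geqslant1/5$ and $c<1/2$. Then $\alpha$ lies in a point $(3,2)$, so $c\geqslant2/5$ and $c(C_1)<2/5$. This is IV.
\end{proof}

\subsection{The case of a net}

\begin{lemma}\label{net}
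We have $x^2>0$. In particular configuration V does not occur.
\end{lemma}

\begin{proof}
Suppose that $x^2=0$. Let $F$ be the multiple of $x$ with $K\cdot F=-2$, and put $m=C\cdot F$. For every $(-1)$-curve $\Sigma$ orthogonal to $F$, the set $(\cD\setminus\{C\})\cup\{\Sigma\}$ spans $F^\perp$, so it is not negative definite. Hence $\Sigma$ is in configuration I or V. In I, the class $F$ is $2\Sigma$ plus a combination of curves of Du Val points, and $m=4$. In V, it is the chain taken with multiplicities $1,2,1$ or $1,3,2,1$. In all cases $m\geqslant2$ is an integer, and $L\cdot F=2-mc>0$.

\textbf{Case 1:} $m\geqslant4$. Then $c<1/2$, and $v=(2-mc)^2/(m^2c)$ by Lemma \ref{volume} (2). If $m=4$, then $v=1/(2r(r-1))$, whereas $v$ has odd denominator by Lemma \ref{volume} (1). If $m=5$, then $r=3$ and $v=1/75$, whereas $3v$ is an integer.

\textbf{Case 2:} $m\leqslant3$. By Corollary \ref{nodefinite}, the curves orthogonal to $F$ form $\nu_2$ chains $(2,1,2)$ and $\nu_3$ chains $(3,1,2,2)$. In a chain of the first kind, contract $\Sigma$ and then a $(-2)$-curve not adjacent to $C$. In a chain of the second kind, contract $\Sigma$ and both $(-2)$-curves. Each contracted curve meets the image of $C$ once, and we end with $\rho=2$. There a class of genus zero and of degree $m\geqslant2$ on $F$ has square $2m$. So
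\[
b=2\nu_2+3\nu_3-2m.
\]
If $m=2$, then $\nu_3=0$, and $\nu_2\geqslant4$ because $\tau$ is not Du Val. Performing the contractions in all but three chains gives $7A_1$, contradicting \eqref{four}. If $m=3$, then $c<2/3$, so $C$ is heavy, and it has $\nu_2$ neighbors. Lemma \ref{local} (3) forces $\nu_2=0$ and $\nu_3=3$. Contracting one $\Sigma$ gives a type of rank one with six points, again contradicting \eqref{four}.
\end{proof}

The curves orthogonal to $x$ are now linearly independent, so they are exactly $\Sigma$ and $\cD\setminus\{C\}$. Let $\tau'$ be the contraction of $\Sigma$. Let $\tau_1=(\Lambda_1,\cD_1)$ be obtained by contracting $(-1)$-curves orthogonal to $x$ for as long as possible. The type $\tau_1$ has rank one, and each connected component of $\cD\setminus\{C\}$ which does not meet $\Sigma$ is one of its points.

In configurations II, III and IV, exactly one element of $\cD$ is lost in passing to $\tau'$, so $\tau'$ has rank one as well. No heavy curve is lost, and at most two points are merged. By \eqref{four}, $\tau$ has at most five non Du Val points in these configurations. So Lemma \ref{volume} (4) is available for them when $c<1/2$.

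\subsection{Configurations I and IV}

\begin{lemma}\label{oneandfour}
Configuration IV does not occur. In configuration I we have $y_0=(3)$, and $\Sigma$ has no contact other than $C$.
\end{lemma}

\begin{proof}
In IV we have $\ell\leqslant1/15$ and $q(\Sigma)\geqslant-1+\frac25+\frac13+\frac35=\frac13$. So $v\leqslant1/75$, contradicting Lemma \ref{volume} (4).

In I we have $\ell=1/r$ and $q(\Sigma)=1-2/r+s$, where $s\geqslant0$ vanishes only if there is no other contact. Thus
\[
v=\frac1{r(r-2+rs)}.
\]
If $r=3$, then $3v$ is an integer, so $s=0$ and we are done.

Suppose that $r\geqslant5$. Then $y_0\setminus\{C\}$ is a point of $\tau_1$, so $\tau$ has at most four non Du Val points. By Lemma \ref{volume} (4) we get $r=5$, $s=0$, $v=1/15$ and $\#\cD=10$, and there are exactly two other non Du Val points $\Gamma_1$ and $\Gamma_2$, both of type $(3)$. By \eqref{four} applied to $\tau_1$, the remaining six curves form a single point. It is $E_6$ by Lemma \ref{volume} (3). We now exhibit a simple curve.

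Put $A=C+2\Sigma$ and $R=K+C+\Sigma$. Then $A\in\mathcal{P}$, $A^2=1$, $R^2=K\cdot R=-1$ and $R\cdot A=R\cdot\Sigma=0$. By Lemma \ref{onY}, $R$ is exceptional. The orthogonal complement of $\Sigma$ and $R$ is $\mathbb{Z}^{1,8}$, with canonical class $-A$. Let $Z$ be the central curve of $E_6$. Let $\varpi$ be the cycle on $E_6$ with coefficients $2,4,6,4,2$ along the long chain and $3$ on the last curve. Then $\varpi\cdot Z=-1$, and $\varpi$ is orthogonal to the rest of $E_6$.

The class $w=\varpi+\Gamma_1+\Gamma_2+2R$ is a primitive vector of square $-8$ in the lattice $E_8=A^\perp\subseteq\mathbb{Z}^{1,8}$. Such vectors form a single Weyl orbit, which contains $3A-h$. So $3A-w$ is a Weyl translate of $h$, and
\[
E=3A-w-\Sigma-R
\]
is exceptional. One computes that $E\cdot C=E\cdot Z=1$ and that $E$ is orthogonal to the rest of $\cD$. So $E$ is simple, a contradiction.
\end{proof}

Put $g=1$ in configuration I, and put $j=0,1,2$ in configurations I, II, III respectively. The lattice $\Lambda_1$ is the orthogonal complement of exceptional classes $f_1,\dots,f_{g+j}$, with $\Sigma=f_{g+j}$. The set $\cD_1$ consists of the components of $\cD\setminus\{C\}$ which do not meet $\Sigma$. Let $K_1$ be the canonical class of $\Lambda_1$, and let $A$ be the projection of $C$ to $\Lambda_1$. Then $A\in\mathcal{P}$ and
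\[
C=A-2\sum_{i\leqslant g}f_i-\sum_{i>g}f_i,\qquad A^2=4g+j-b>0,\qquad p_a(A)=g.
\]
Every $(-1)$-curve $E$ of $\tau_1$ is a $(-1)$-curve of $\tau$, with $C\cdot E=A\cdot E$.

\begin{lemma}\label{adjoint}
If $g=1$, then $A=-K_1$. If $g=2$ and $A^2=6$, then $K_1^2=2$, and $F=K_1+A$ is the class of a $\mathbb{P}^1$-fibration on any surface realizing $\tau_1$.
\end{lemma}

\begin{proof}
The number of neighbors of $C$ in $\cD_1$ is less than $-K\cdot A=2g+2+j-b$, by Lemma \ref{local} (3) and Lemma \ref{oneandfour}. A $(-1)$-curve $E$ of $\tau_1$ with $A\cdot E=0$ has all its contacts in $\cD_1$, so it would be simple by Corollary \ref{simplecrit} (2). Hence $F=K_1+A$ is non-negative on all the curves of $\tau_1$.

By the Hodge index theorem $K_1^2\leqslant3$, so Lemma \ref{cone} applies to $\tau_1$ and gives $F^2\geqslant0$. Also $F\cdot A=2g-2$. If $g=1$, it follows that $F=0$. If $g=2$, then $F^2\leqslant4/6$. So $F^2=0$, $K_1\cdot F=-2$ and $K_1^2=(F-A)^2=2$.
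\end{proof}

\subsection{The case $g>1$}\label{genustwo}

Here $c<3/5$, so every point is Du Val or appears in Lemma \ref{table}.

\begin{lemma}\label{candidates}
Suppose that $g>1$ and that $\tau$ is not excluded. Then $g=2$, $A^2=6$, and one of the following holds:
\begin{enumerate}
\item $\cD_1=2(3)+A_5$, and $C$ has no neighbor in $\cD_1$.
\item $\cD_1=(2)+(3,A_5)$, and the only neighbor of $C$ in $\cD_1$ is the point $(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare parts (1) and (2) of Lemma \ref{volume}, the latter applied to $\Sigma$.

\textbf{Case 1:} Configuration II. Since $c<(g+1)/(2g+1)$, either $y_0=(3,A_g)$, or $y_0=(2,3,A_2)$ and $g=2$.

\textbf{Case 1a:} $y_0=(3,A_g)$. Then $\ell=2/r$ and $q(\Sigma)=2(r-4)/r$, so $v=2/(r(r-4))$. By Lemma \ref{volume} (4), $r=7$, and the other non Du Val points are two points $(3)$.

\textbf{Case 1b:} $y_0=(2,3,A_2)$. Then $\ell=1/11$ and $q(\Sigma)=13/11$, so $v=1/143$. The factor $13$ in the denominator requires a point $(3,A_5)$.

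\textbf{Case 2:} Configuration III. Put $r_1=2g+1\geqslant5$, and let $q_C\geqslant1/b\geqslant1/4$ be the diagonal entry of $M^{-1}$ at $C$. Then
\[
\ell=\frac12+\frac1{2r_1}-c,\qquad q(\Sigma)=q_C-\frac1{2r_1}.
\]
If $q_C=c$, this gives $v=2\ell^2/(1-2\ell)$.

\textbf{Case 2a:} $c<1/2$. Then $q_C=c$ and $\ell=1/(2r)+1/(2r_1)\leqslant1/5$, so $v\leqslant2/15$. By Lemma \ref{volume} (4) there is exactly one more non Du Val point, of index $r_2$ say, and $v=1/2-\ell-1/(2r_2)\geqslant2/15$. Hence $r=r_1=5$ and $r_2=3$. Four Du Val curves remain, and they form an $A_4$ point by Lemma \ref{volume} (3). So $\tau$ is $A_4+(2)+(3)+2(3,2)$, which is excluded.

\textbf{Case 2b:} $c=1/2$. Then $v\leqslant1/15$, with equality only if $y_0=(4)$ and $g=2$. Let $s$ be the sum of the reciprocals of the indices of the almost Du Val points. By Lemma \ref{volume} (1), $2v+s$ is an integer.

The point of $\tau'$ containing the image of $C$ is $(3,A_i)$ with $i\geqslant g$, or $D_i$ with $i\geqslant g+3$. Its local fundamental group has order larger than $r_1$. There are at most three other points in $\tau'$. If three of them are almost Du Val, the inequality in Theorem \ref{bogomolov} gives $1<s\leqslant6/5$, which is impossible. Otherwise $s\leqslant\frac15+\frac23=\frac{13}{15}$, and equality must hold. So $v=1/15$, $y_0=(4)$, $g=2$, and there are two points $(3)$.

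\textbf{Case 2c:} $y_0=(2,3,A_i)$ with $2\leqslant i\leqslant4$. Again $q_C=c$. Since $\ell>0$, the pair $(i,g)$ is $(2,2)$, $(2,3)$, $(2,4)$, $(3,2)$ or $(4,2)$. The denominator of $v$ is divisible by $49$, $73$, $97$, $11$ or $83$ respectively. By the remark after Lemma \ref{table}, only $(3,2)$ is possible, and it requires a further point of gap at least $38/11$. The gaps then add up to at least $\frac{31}7+\frac85+1+\frac{38}{11}>9$, a contradiction.

\textbf{Case 2d:} $y_0=(4,2)$. Then $g=2$, $\ell=1/35$ and $q(\Sigma)=13/70$. So $v=2/455$, and there is a point $(3,A_5)$.

In Cases 1a, 1b, 2b and 2d we have $g=2$ and $A^2=6$. So $\#\cD_1=7$ by Lemma \ref{adjoint}. In Cases 1b and 2d this gives (2). In Cases 1a and 2b, Lemma \ref{volume} (1) shows that the five curves of $\cD_1$ outside $2(3)$ are Du Val. They form at most two points by \eqref{four}. Lemma \ref{volume} (3), applied to $\tau_1$, for which $L^2=8/3$, leaves only $A_5$.
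\end{proof}

\begin{lemma}\label{biggenus}
If $g>1$, then $\tau$ is excluded.
\end{lemma}

\begin{proof}
Suppose not. Let $X_1$ be a complex surface realizing $\tau_1$, with the fibration $F$ of Lemma \ref{adjoint}. In both cases of Lemma \ref{candidates}, $\cD_1$ consists of two sections $\Gamma_1,\Gamma_2$ and a vertical chain $\alpha_1,\dots,\alpha_5$ of $(-2)$-curves. The other components of the fiber through this chain are $(-1)$-curves, so the fiber is a chain
\[
E_1+\alpha_1+\dots+\alpha_5+E_2.
\]
We have $C\cdot E_i=A\cdot E_i=1$. As $E_i$ is not simple for $\tau$, it meets one of the sections. So we may assume that $E_i$ meets $\Gamma_i$, and then neither section meets the curves $\alpha_i$. This rules out (2) of Lemma \ref{candidates}.

In case (1), put
\[
H_1=\Gamma_1+4E_1+3\alpha_1+2\alpha_2+\alpha_3,\qquad H_2=\Gamma_2+4E_2+3\alpha_5+2\alpha_4+\alpha_3.
\]
The class $H_1$ is the pullback of a line under the morphism $X_1\to\mathbb{P}^2$ which contracts $E_1,\alpha_1,\alpha_2,\alpha_3$ and $E_2,\alpha_5,\Gamma_2$. It has product one with $\Gamma_1$ and $\alpha_4$, and zero with the rest of $\cD_1$. The symmetric statement holds for $H_2$. Moreover $H_1\cdot H_2=2$ and $A\cdot H_i=4$.

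In configuration III, first contract $f_4$. In either configuration the classes outside $\cD_1$ are now
\[
A-2f_1-2f_2-f_3,\qquad f_1-f_2,\qquad f_2-f_3.
\]
The classes $f_3$, $H_1-f_1-f_2$ and $H_2-f_1-f_2$ are pairwise orthogonal $(-1)$-curves. After contracting them we are left with the images of $C$, $f_1-f_2$, $\Gamma_1$, $\Gamma_2$, $\alpha_1$, $\alpha_3$ and $\alpha_5$. These form the type $7A_1$, of rank one, contradicting \eqref{four}.
\end{proof}

\subsection{The case $g=1$}

\begin{lemma}\label{genusone}
If $g=1$, then $\tau$ is special or excluded.
\end{lemma}

\begin{proof}
We have $A=-K_1$, and both $A$ and $K_1$ are non-negative on $\cD_1$. So $W=\tau_1$ is Du Val, of degree $\delta=4+j-b\leqslant j+1$, and $\tau$ is $W_{\mathrm I}$, $W_{\mathrm{II}}$ or $W_{\mathrm{III}}$. By \eqref{four}, $W$ has at most four points. A $(-1)$-curve of $W$ with a single contact would be simple for $\tau$, so there is none.

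For $\delta=3,2,1$, the exceptional classes correspond to the $27$ minuscule weights of $E_6$, the $56$ minuscule weights of $E_7$ and the roots of $E_8$. A curve with a single contact is a weight that restricts to a fundamental weight of one factor of $W$ and to zero on the others. The standard branching rules provide one in the following cases.
\begin{itemize}
\item $\delta=3$: for $E_6$, and for $A_1+A_5$ (the second exterior power for $A_5$).
\item $\delta=2$: for $E_7$, for $A_7$ (the second exterior power), for $A_1+D_6$ (a half-spin representation), and for $A_2+A_5$ (the third exterior power for $A_5$).
\item $\delta=1$: whenever there is a factor of type $D$ or $E$ (its highest root), for $A_8$ (the third exterior power), and for $A_1+A_7$ (the fourth exterior power for $A_7$).
\end{itemize}
This leaves
\[
3A_2,\quad A_1+2A_3,\quad 3A_1+D_4,\quad 2A_4,\quad A_1+A_2+A_5,\quad 2A_1+2A_3,\quad 4A_2.
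\]
Note that for $\delta\leqslant2$ the type $W_{\mathrm I}$ is a contraction of $\tau$.

\textbf{Case 1:} $W=3A_1+D_4$. Then $\delta=2$, and $W_{\mathrm I}=4A_1+D_4$ is a proper contraction. This contradicts \eqref{four}.

\textbf{Case 2:} $W=4A_2$. Then $W_{\mathrm I}$ is $4A_2+(3)$. By \eqref{four} it equals $\tau$, which is therefore excluded.

\textbf{Case 3:} $W=2A_1+2A_3$. There is a $(-1)$-curve of $W$ whose contacts are the middle curves of the two $A_3$ points. Contracting it in $W_{\mathrm I}$ gives seven orthogonal roots in $E_8$. These are orthogonal to an eighth root $\theta$. Contracting $-K-\theta$ gives $7A_1$ in rank one, contradicting \eqref{four}.

\textbf{Case 4:} $W=A_1+2A_3$ or $A_1+A_2+A_5$. If $j\leqslant1$, then $\tau$ is special. Suppose that $j=2$. There is a $(-1)$-curve of $W$ whose contacts are the $A_1$ point and the middle curve of an $A_3$ point, respectively of the $A_5$ point. Contract it, and then contract the image of the $A_1$ curve. We get $(2A_1+A_3)_{\mathrm{III}}$ or $(3A_2)_{\mathrm{III}}$. Both have rank one and six points, contradicting \eqref{four}.

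\textbf{Case 5:} $W=3A_2$ or $2A_4$. If $j\leqslant1$, then $\tau$ is special. If $j=2$, then $\tau$ is $3A_2+(2)+2(3)$ or $2A_4+(2)+(3)+(5)$, so it is excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Combine Lemmas \ref{duval}, \ref{configs}, \ref{net}, \ref{oneandfour}, \ref{biggenus} and \ref{genusone}.
\end{proof}

\section{Classification}\label{classification}

\begin{theorem}[Classification]\label{main}
Let $k$ be an algebraically closed field of characteristic different from two, three and five, and let $\tau$ be a type. The following are equivalent.
\begin{enumerate}
\item $\tau$ is realizable over $k$.
\item Every klt contraction of $\tau$ of rank one has at most four points.
\item No contraction of $\tau$ is excluded.
\item Every maximal sequence of contractions of simple curves, starting from $\tau$, ends with a type that has $\rho=2$ or is special.
\item Some such sequence ends with a type that has $\rho=2$ or is special.
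\end{enumerate}
\end{theorem}

\begin{proof}
Contractions of a realizable type are realizable. So (1) implies (2), by Theorem \ref{bogomolov}. The excluded types are klt and have at least five points, so (2) implies (3).

We prove that (3) implies (1) by induction on $\rho$, for all the fields at once. For $\rho=2$ use Lemma \ref{hirzebruch}. Let $\rho\geqslant3$. The proper contractions of $\tau$ satisfy (3), so they are realizable over $k$ and over $\mathbb{C}$. If $\tau$ has a simple curve, apply Proposition \ref{step}. If not, then $\tau$ is special by Proposition \ref{core}, and we apply Lemma \ref{special}.

Assume (3). Then all the contractions of $\tau$ are realizable over $\mathbb{C}$. Proposition \ref{core}, applied to the last type of a maximal sequence, gives (4). Clearly (4) implies (5). Finally, (5) implies (1) by Lemma \ref{hirzebruch}, Lemma \ref{special} and Proposition \ref{step}.
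\end{proof}

By the discussion after Lemma \ref{real}, the surfaces that realize a log del Pezzo type are the minimal resolutions of the log del Pezzo surfaces of that type. Contractions of such a type are klt. So Theorem \ref{intromain} and the converse of the Bogomolov bound follow. Condition (4) also describes the surfaces themselves.

\begin{corollary}
Let $X\neq\mathbb{P}^2$ be a smooth rational surface over $k$ with $-K_X$ big, for example the minimal resolution of a log del Pezzo surface. Then $X$ is obtained from a Hirzebruch surface, or from a surface of one of the six special types, by a sequence of blow ups each of which creates a simple curve.
\end{corollary}

\begin{example}
It is not enough to count the points of $\tau$ itself. The set $(2D_4)_{\mathrm I}$ is a log del Pezzo type of rank one, with
\[
3L=6h-2(e_1+\dots+e_8)-e_9.
\]
Its three points $2D_4+(3)$ satisfy both conclusions of Theorem \ref{bogomolov}. Let $\theta$ be the highest root of one $D_4$ point. The curve $A-\theta$ is simple, and contracting it gives $4A_1+D_4$. So this type is not realizable over $k$.
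\end{example}

\section{Applications}\label{applications}

\subsection{Independence of the characteristic}

\begin{corollary}\label{independence}
The same types are realizable over $\mathbb{C}$ and over every algebraically closed field of characteristic $p>5$. In particular, for each Picard number, the same collections of singularities occur on log del Pezzo surfaces over all these fields.
\end{corollary}

\begin{proof}
Condition (3) of Theorem \ref{main} does not depend on the field.
\end{proof}

\subsection{Prescribed singularities}

\begin{corollary}\label{finite}
Given a collection of klt singularities and a Picard number, a finite computation with integers decides whether there is a log del Pezzo surface over $k$ with these invariants.
\end{corollary}

\begin{proof}
The data determine $n$, the number $v=L^2$, and an integer $I>0$ such that $IL$ is integral. We may assume that $v>0$. We may also assume that $n\geqslant3$, since otherwise the minimal resolution is $\mathbb{P}^2$ or a Hirzebruch surface blown up at most once.

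In the notation of Definition \ref{introdef} we have $v=d^2-\sum m_i^2=3d-\sum m_i$. Put $u=d-m_1-m_2-m_3\geqslant0$. From $\sum_{i\geqslant3}m_i^2\leqslant m_3\sum_{i\geqslant3}m_i$ we get
\[
(1-m_3)v\geqslant2(m_1m_2-m_3^2)+u^2.
\]
Hence $m_3\leqslant1$ and $2m_1m_2+u^2\leqslant v+2$. Since $m_2\geqslant1/I$, this leaves finitely many classes $L$. The elements of $\cD$ are vectors of given squares in the negative definite lattice $L^\perp$, so they can be listed too. The proofs of Lemmas \ref{cone} and \ref{contraction} show how to list the contractions. It remains to apply Theorem \ref{intromain}.
\end{proof}

\subsection{Low characteristic}

All the configurations in \eqref{five} occur on log del Pezzo surfaces of Picard number one in low characteristic.
\begin{itemize}
\item In characteristic two there is a surface with singularities $7A_1$ \cite[Chapter 9]{KM}.
\item In characteristic three there are surfaces with singularities $4A_2+(3)$ and $3A_2+(2)+2(3)$. They are obtained by blowing up above the cusp of an anticanonical curve; see \cite{PP1,PP2}.
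\item In characteristic five there are surfaces with singularities $2A_4+(2)+(3)+(5)$ \cite{Lac} and $A_4+(2)+(3)+2(3,2)$ \cite{Nag}.
\end{itemize}
So none of these three characteristics can be allowed in Theorem \ref{intromain} or in Corollary \ref{independence}.

\end{document}
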